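\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{claim}{Claim}

\newcommand{\Prop}{\mathrm{Prop}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\LL}{\mathsf L}
\newcommand{\RML}{\mathsf{RML}_{\mathsf L}}
\newcommand{\SRML}{\mathsf{RML}^1_{\mathsf L}}
\newcommand{\D}{\Diamond}

\title{Completeness for Transitive Refinement Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Refinement modal logic extends modal logic with quantifiers that range over the
models simulated by a given Kripke model. Over $\sf K$, $\sf KD45$ and $\sf S5$
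these quantifiers can be eliminated, and the known completeness proofs rest on
this fact. Over transitive models they cannot be eliminated, and the problem of
axiomatising the logic has remained open. We solve it by giving a finitary Hilbert
calculus which is sound and complete over each of $\sf K4$, $\sf KD4$ and $\sf S4$,
for any finite number of agents and for refinement by arbitrary groups of agents.
The same calculus axiomatises bisimulation quantifiers over these classes. Two of
its rules use fresh atoms. For the refinement logic of one agent, we show that
these rules can be replaced by axioms, and that every existentially quantified
formula is equivalent to a finite disjunction of simulation formulas.
\end{abstract}

\section{Introduction}

An agent who learns something discards possibilities. If others may be unsure of
what she has learnt, the result need not be a submodel of the original Kripke
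model, but it is always a \emph{refinement}: the two models are linked by a
relation satisfying the `atoms' and `back' clauses of a bisimulation.
\emph{Refinement modal logic} \cite{DF09,DFP10,RML} has a quantifier $\exists$,
where $\exists\varphi$ states that $\varphi$ is true in some refinement. More
generally, it has a quantifier $\exists_B$ for each group $B$ of agents, in which
the `forth' clause is retained for the agents outside $B$. The logic serves to
reason about arbitrary informative events, and about the implementations of a
specification.

The meaning of $\exists$ depends on the class of models from which refinements are
drawn. Bozzelli et al.~\cite{RML} axiomatised the logic of all models, and Hales,
French and Davies~\cite{HFD12} the logics of $\sf KD45$ and $\sf S5$ models; see
also \cite{Hales16,DFGK25}. In each case, the axioms push quantifiers inwards
until they disappear. A typical example is
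\[
\exists(\D\varphi\wedge\Box\varphi)\leftrightarrow\D\exists\varphi .
\]
This fails over transitive models. For $\varphi=\D\top$, the left-hand side says
that an infinite path starts at the current point, whereas the right-hand side is
just $\D\D\top$. Indeed, French observed that refinement quantifiers add expressive
power over $\sf K4$ (see \cite{TBA,Hales16}), and van Ditmarsch's survey
\cite[Section~7.2]{TBA} lists the axiomatisation of transitive refinement modal
logic as an open question.

The situation is similar for \emph{bisimulation quantifiers}, which change the
value of an atom in a bisimilar copy of the model. They cannot be eliminated over
$\sf S4$ \cite{GZ95}. Their decidability and their relation to fixed points over
transitive models have been studied by French~\cite{French06} and by D'Agostino
and Lenzi~\cite{DL08}, and over arbitrary models they have been axiomatised by way
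of the $\mu$-calculus \cite{DL05}. We know of no axiomatisation over $\sf K4$ or
$\sf S4$ in their own language.

In this paper, we axiomatise both kinds of quantifier, separately or together,
over multi-agent $\sf K4$, $\sf KD4$ and $\sf S4$ (Theorem~\ref{thmMain}). No
operators are added to the language. Apart from some expected axioms, the calculus
has a rule for naming a formula by a fresh atom, in the style of
Gabbay~\cite{Gabbay81}, and a coinduction rule for building refinements. The
latter is modelled on the reduction axioms of \cite{RML}, and has an instance for
each finite diagram. All side conditions are syntactic. For the refinement logic
of a single agent, we also give a calculus whose only rules are modus ponens and
necessitation (Theorem~\ref{thmOne}).

Since the existence of an infinite path is expressible, the logic of $\sf K4$ is
not compact, and the truth lemma fails for its canonical model. We instead select
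a finite model from the canonical model, using Fine's maximal
points~\cite{Fine85}. Truth is preserved by this selection provided that the type
of a point is \emph{provably} determined by simpler types within its cluster,
together with the types which occur strictly above it. Several agents are handled
one level of modal depth at a time, much as for fusions~\cite{KW91}. The main work
is to show that determinacy survives the addition of a quantifier. We name the
types of the original model by atoms, which refinement leaves unchanged. This
turns a consistent statement about refinements into a consistent formula with
fewer nested quantifiers, which by induction has a finite model. The coinduction
rule then converts this model into a derivation, one cluster at a time.

For one agent, we use formulas expressing that a given finite model is simulated.
Fern\'andez-Duque~\cite{FD11} showed that over $\sf S4$ this property is in
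general not modally definable, but is definable with the tangled closure operator.
We combine such formulas with Kruskal's theorem, a technique that Chopoghloo et
al.~\cite{CFJS26} apply to the completeness of expanding products.

\subsection*{Layout}
Section~\ref{secSem} defines the logics, and Section~\ref{secCalc} presents the
calculus and proves it sound. Section~\ref{secTowers} introduces \emph{towers},
the systems of types that we work with, and Section~\ref{secSel} uses them to
select finite models. Section~\ref{secComp} constructs towers for quantified
formulas and concludes the proof of completeness. Section~\ref{secSim} treats the
case of one agent, and Section~\ref{secConc} lists some remaining questions.

\section{Syntax and semantics}\label{secSem}

Let $A$ be a finite, non-empty set of agents, $\Prop$ a countably infinite set of
atoms, and $\LL\in\{{\sf K4},{\sf KD4},{\sf S4}\}$. An \emph{index} is a finite
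subset of $A\cup\Prop$. We fix an arbitrary set $\mathcal B$ of indices and define
formulas by
\[
\varphi ::= \top\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\Box_a\varphi
\mid\forall_B\varphi \qquad (p\in\Prop,\ a\in A,\ B\in\mathcal B).
\]
The duals of $\Box_a$ and $\forall_B$ are $\D_a$ and $\exists_B$. For a finite set
$\Phi$ of formulas, we use the abbreviations
\[
\boxdot_a\varphi:=\varphi\wedge\Box_a\varphi,\qquad
\boxplus\varphi:=\varphi\wedge\bigwedge_{a\in A}\Box_a\varphi,\qquad
\nabla_a\Phi:=\bigwedge_{\varphi\in\Phi}\D_a\varphi\wedge\Box_a\bigvee\Phi .
\]
An atom \emph{occurs} in $\varphi$ if it is a subformula of $\varphi$ or belongs
to one of its indices. The \emph{depth} of a formula is the maximal nesting of
quantifiers in it; modalities do not count.

A \emph{model} is a Kripke model $M=(W,(R_a)_{a\in A},V)$ in which each $R_a$ is
transitive, and moreover serial if $\LL={\sf KD4}$ and reflexive if
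$\LL={\sf S4}$. We write $R_a(w)$ for the set of $a$-successors of $w$. The
\emph{$a$-cluster} of $w$ is $\{v\mid wR_avR_aw\}$, which is empty if $w$ is
irreflexive. Successors outside the cluster are \emph{strict}.

\begin{defn}
Let $B$ be an index. A relation $Z$ between the points of two models $M$ and $M'$
is a \emph{$B$-refinement} if, whenever $wZw'$,
\begin{description}
\item[(atoms)] $w$ and $w'$ agree on all atoms outside $B$;
\item[(back)] if $a\in A$ and $w'R'_av'$, there is $v$ with $wR_av$ and $vZv'$;
\item[(forth)] if $a\in A\setminus B$ and $wR_av$, there is $v'$ with $w'R'_av'$
and $vZv'$.
\end{description}
We set $M,w\models\exists_B\varphi$ iff there are a model $M'$, a $B$-refinement
$Z$ from $M$ to $M'$ and a point $w'$ such that $wZw'$ and $M',w'\models\varphi$.
The other clauses are standard.
\end{defn}

The choice $\mathcal B=\{A\}$ gives the logic discussed in \cite{TBA}, and letting
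$\mathcal B$ consist of all subsets of $A$ gives the group quantifiers of
\cite{RML}. The bisimulation quantifier for $p$ is $\exists_{\{p\}}$.

For $P\subseteq\Prop$, a \emph{$P$-bisimulation} is a bisimulation which is only
required to respect the atoms in $P$. The next lemma is proven by the usual
amalgamation argument (cf.~\cite{French06,DL08}).

\begin{lem}\label{lemCoin}
If $P$ contains all atoms occurring in $\varphi$, then $P$-bisimilar points agree
on $\varphi$.
\end{lem}

\begin{proof}
By induction on $\varphi$, where only the case $\exists_B\psi$ is not standard.
Let $S$ be a $P$-bisimulation between $M$ and $N$ with $wSv$, and let $Z$ be a
$B$-refinement from $M$ to $M'$ with $wZw'$ and $M',w'\models\psi$. Let $N'$
consist of the pairs $(y,x')$ such that $xSy$ and $xZx'$ for some $x$. Relations
are defined componentwise. Atoms in $P$ are evaluated at $x'$, and all others at
$y$.

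Let $(y,x')\in N'$. By (back) for $Z$ and the properties of $S$, every
$a$-successor of $x'$ is the second component of an $a$-successor of $(y,x')$.
Hence $N'$ is a model and its projection to $M'$ is a $P$-bisimulation, so that
$N',(v,w')\models\psi$. Similarly, if $a\notin B$, then every $a$-successor of $y$
is the first component of an $a$-successor of $(y,x')$. Thus relating $y$ to
$(y,x')$ gives a $B$-refinement from $N$ to $N'$, and $N,v\models\exists_B\psi$.
\end{proof}

In particular, the truth of $\varphi$ is unaffected by passing to a generated
submodel or by reinterpreting atoms that do not occur in $\varphi$.

\section{The calculus}\label{secCalc}

We will build refinements from two kinds of points. Those of the first kind follow
a finite pattern. Those of the second kind come from refinements that are already
known to exist, and are grafted above the pattern. To describe this, let
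$\Phi,\Psi$ be finite sets of formulas and $\chi$ a formula, and define
\begin{align*}
\cov_a(\Phi,\Psi,\chi)&:=\bigwedge_{\varphi\in\Phi}\D_a\varphi\wedge
 \bigwedge_{\psi\in\Psi}\D_a(\psi\wedge\boxdot_a\chi)\wedge
 \Box_a\Big(\bigvee\Phi\vee\boxdot_a\chi\Big),\\
\cov^B_a(\Phi,\Psi,\chi)&:=\bigwedge_{\varphi\in\Phi}\D_a\varphi\wedge
 \bigwedge_{\psi\in\Psi}\D_a\exists_B(\psi\wedge\boxdot_a\chi)\wedge
 \Box_a\Big(\bigvee\Phi\vee\exists_B\boxdot_a\chi\Big),
\end{align*}
\emph{where the last conjunct of $\cov_a^B$ is omitted if $a\in B$.} If $\alpha$
is a conjunction of literals, then $\alpha^B$ is the result of deleting those
whose atom is in $B$.

\begin{defn}
A \emph{diagram} consists of a finite set $U$ of nodes and, for each $u\in U$ and
$a\in A$, a satisfiable conjunction of literals $\alpha_u$, a set
$N_a(u)\subseteq U$, a finite set of formulas $\Psi_a(u)$ and a formula
$\chi_a(u)$, such that
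\begin{enumerate}
\item if $v\in N_a(u)$, then $N_a(v)=N_a(u)$, $\Psi_a(v)=\Psi_a(u)$ and
$\chi_a(v)=\chi_a(u)$;
\item $u\in N_a(u)$ if $\LL={\sf S4}$, and $N_a(u)\cup\Psi_a(u)\neq\varnothing$ if
$\LL={\sf KD4}$.
\end{enumerate}
Given distinct atoms $(q_u)_{u\in U}$, called \emph{markers}, and formulas
$(\theta_u)_{u\in U}$, we set
\begin{align*}
\delta_u&:=\alpha_u\wedge\bigwedge_{a\in A}
 \cov_a\big(\{q_v\mid v\in N_a(u)\},\Psi_a(u),\chi_a(u)\big),
 \qquad \Delta:=\bigwedge_{u\in U}(q_u\to\delta_u),\\
\delta^B_u&:=\alpha_u^B\wedge\bigwedge_{a\in A}
 \cov^B_a\big(\{\theta_v\mid v\in N_a(u)\},\Psi_a(u),\chi_a(u)\big).
\end{align*}
\end{defn}

\begin{defn}
The calculus $\RML$ contains all instances of propositional tautologies, of the
axioms of $\LL$ for each $\Box_a$, and of the axiom $\sf K$ for each $\forall_B$,
together with
\begin{center}
\begin{tabular}{lll}
$\sf T$ & $\forall_B\varphi\to\varphi$ & \\
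$\sf At$ & $l\to\forall_Bl$ & for literals $l$ whose atom is not in $B$,\\
$\sf Back$ & $\Box_a\forall_B\varphi\to\forall_B\Box_a\varphi$ & for all $a\in A$,\\
$\sf Forth$ & $\D_a\forall_B\varphi\to\forall_B\D_a\varphi$ & for $a\in A\setminus B$.
\end{tabular}
\end{center}
Its rules are modus ponens, necessitation for each $\Box_a$ and $\forall_B$, and
\[
{\sf Name}\ \ \frac{\boxdot_a(q\leftrightarrow\theta)\to\varphi}{\varphi}
\qquad\quad
{\sf Diag}\ \ \frac{\theta_u\to\delta_u^B\ \ (u\in U)\qquad
 q_{u_0}\wedge\boxplus^m\Delta\to\varphi}{\theta_{u_0}\to\exists_B\varphi}.
\]
In $\sf Name$, the atom $q$ does not occur in $\theta$ or $\varphi$. In
$\sf Diag$, the diagram, the node $u_0$ and the number $m$ are arbitrary, and the
markers do not occur in $B$, in $\varphi$ or in the formulas of the diagram.
\end{defn}

For example, with one agent, take the diagram with a single node $u$ and
$\alpha_u=\top$, $N_a(u)=\{u\}$, $\Psi_a(u)=\varnothing$, $\chi_a(u)=\bot$. It lets
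us pass from $\theta\to\D\theta$ to $\theta\to\exists(\D\top\wedge\Box\D\top)$.

We write $\varphi\vdash\psi$ if $\varphi\to\psi$ is derivable, and call $\varphi$
\emph{consistent} if $\neg\varphi$ is not derivable. As all operators are normal,
provably equivalent formulas are interchangeable.

\begin{lem}\label{lemBasic}
\begin{enumerate}
\item\label{itCov} $\exists_B\D_a\varphi\vdash\D_a\exists_B\varphi$ and, if
$a\notin B$, $\exists_B\Box_a\varphi\vdash\Box_a\exists_B\varphi$. Consequently,
$\exists_B\nabla_a\Psi\vdash\cov^B_a(\varnothing,\Psi,\bigvee\Psi)$.
\item\label{itPres} If $\xi$ is built from $\top$, $\bot$ and literals with atoms
outside $B$, using $\wedge$, $\vee$, arbitrary $\Box_a$, and $\D_a$ for
$a\notin B$, then $\xi\vdash\forall_B\xi$. In particular, $\exists_B\beta$ is
provably equivalent to $\beta$ for every Boolean formula $\beta$ without atoms
from $B$.
\item\label{itName} If $\varphi$ is consistent and $q$ does not occur in $\varphi$
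or $\theta$, then $\varphi\wedge\boxdot_a(q\leftrightarrow\theta)$ is consistent.
\end{enumerate}
\end{lem}

\begin{proof}
The first two claims of (\ref{itCov}) are the contrapositives of $\sf Back$ and
$\sf Forth$. The third follows because, by transitivity,
$\nabla_a\Psi\vdash\cov_a(\varnothing,\Psi,\bigvee\Psi)$. Item (\ref{itPres}) is an
induction on $\xi$ using $\sf At$, $\sf Back$ and $\sf Forth$, with $\sf T$ used
for the equivalence. Item (\ref{itName}) is the contrapositive of $\sf Name$.
\end{proof}

\begin{prop}\label{propSound}
Every theorem of $\RML$ is valid.
\end{prop}

\begin{proof}
The axioms follow directly from the definition of a refinement. For $\sf Name$,
reinterpret $q$ as the truth set of $\theta$ and apply Lemma~\ref{lemCoin}.

Suppose that the premises of $\sf Diag$ are valid and $M,w_0\models\theta_{u_0}$.
The \emph{$a$-exits} of a node $u$ are the formulas $\boxdot_a\chi_a(u)$ and
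$\psi\wedge\boxdot_a\chi_a(u)$ for $\psi\in\Psi_a(u)$. For each exit $\xi$ and
each $w$ with $M,w\models\exists_B\xi$, choose a model $G_{w,\xi}$, a point
$g_{w,\xi}$ satisfying $\xi$, and a $B$-refinement $Z_{w,\xi}$ from $M$ to
$G_{w,\xi}$ linking $w$ to $g_{w,\xi}$.

Let $M'$ be the disjoint union of these models, together with all pairs $(w,u)$
such that $M,w\models\theta_u$. Such a pair agrees with $w$ on the atoms outside
$B$. Since $M,w\models\alpha^B_u$, we can choose the values of the remaining atoms
so that it satisfies $\alpha_u$. The $a$-successors of $(w,u)$ are
\begin{itemize}
\item the pairs $(w',v)$ with $wR_aw'$ and $v\in N_a(u)$, and
\item the points $g_{w',\xi}$ and their $a$-successors, where $wR_aw'$ and $\xi$
is an $a$-exit of $u$ with $M,w'\models\exists_B\xi$.
\end{itemize}
The first condition on diagrams makes these relations transitive. The second,
together with $M,w\models\delta^B_u$, makes them reflexive or serial when required.

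The union of the relations $Z_{w,\xi}$ with all pairs $(w,(w,u))$ is a
$B$-refinement from $M$ to $M'$. To check (back) at $(w,u)$ for a successor of
$g_{w',\xi}$, use (back) for $Z_{w',\xi}$ and the transitivity of $R_a$. For
(forth) with $a\notin B$, use the last conjunct of $\cov^B_a$.

Now obtain $M''$ from $M'$ by making each $q_u$ true precisely at the pairs
$(w,u)$. By Lemma~\ref{lemCoin}, each $g_{w,\xi}$ still satisfies $\xi$. From
$M,w\models\delta^B_u$ we thus get $M'',(w,u)\models\delta_u$, so $\Delta$ holds
throughout $M''$. By the last premise, $\varphi$ is true at $(w_0,u_0)$ in $M''$,
and hence in $M'$. Therefore $M,w_0\models\exists_B\varphi$.
\end{proof}

\section{Towers}\label{secTowers}

In this section and the next, $\vdash$ may refer to any sound calculus which
contains the tautologies and the axioms of $\LL$, and in which all operators are
normal.

A \emph{partition} is a finite set of consistent formulas which are provably
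pairwise incompatible and whose disjunction is derivable. It \emph{decides}
$\varphi$ if each of its members provably implies $\varphi$ or provably implies
$\neg\varphi$, and it \emph{refines} another partition if it decides all members
of the latter. The partition \emph{generated} by a finite set $\Sigma$ consists of
the consistent conjunctions that contain, for each $\sigma\in\Sigma$, either
$\sigma$ or $\neg\sigma$. Each point of a model satisfies exactly one member of a
partition, and each maximal consistent set contains exactly one. We call this
member its \emph{type}.

\begin{defn}
Let $a\in A$ and let $T$ be a partition refining a partition $\Lambda$. A
\emph{configuration} over $(\Lambda,T)$ is a triple $c=(\lambda,\Gamma,\Pi)$ with
$\lambda\in\Lambda$, $\Gamma\subseteq\Lambda$ and $\Pi\subseteq T$. For a formula
$\theta$, put
\begin{align*}
C_c(\theta)&:=\cov_a\big(\{\theta\wedge\gamma\mid\gamma\in\Gamma\},\Pi,
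 \textstyle\bigvee\Pi\big),\\
I_c(\theta)&:=C_c(\theta)\wedge\Box_a(\theta\to C_c(\theta)),\qquad
\Conf_c(\theta):=\lambda\wedge I_c(\theta).
\end{align*}
We say that $c$ \emph{settles} $\xi$ if either $\Conf_c(\theta)\vdash\xi$ for all
$\theta$, or $\Conf_c(\theta)\vdash\neg\xi$ for all $\theta$. The partition $T$ is
\emph{$a$-determined over $\Lambda$} if every configuration settles every member
of $T$.
\end{defn}

The intended reading is that $\theta$ marks a cluster whose $\Lambda$-types are
$\Gamma$, and that $\Pi$ lists the $T$-types above it. The agent $a$ will always
be clear from context. Writing $I$ for $I_c(\theta)$, transitivity gives
$I\vdash\Box_a(\theta\to I)$, and hence
\begin{equation}\label{eqI}
I\ \vdash\ \bigwedge_{\gamma\in\Gamma}\D_a(\theta\wedge\gamma\wedge I)\wedge
\bigwedge_{\pi\in\Pi}\D_a\pi\wedge
\Box_a\Big(\bigvee_{\gamma\in\Gamma}(\theta\wedge\gamma\wedge I)\vee\bigvee\Pi\Big).
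\end{equation}

The formulas settled by $c$ are closed under Boolean operations, so determinacy
need only be checked on generators of $T$. If $T$ is $a$-determined over
$\Lambda$, then for each $c$ there is $t_c\in T$ with $\Conf_c(\theta)\vdash t_c$
for all $\theta$. (If $c$ refutes every member of $T$, then any member will do.)

\begin{lem}\label{lemCoarse}
Suppose that $\Lambda$ refines $\Lambda'$, $T$ refines both $\Lambda$ and $T'$,
and $T'$ is $a$-determined over $\Lambda'$. Then every configuration over
$(\Lambda,T)$ settles every member of $T'$.
\end{lem}

\begin{proof}
Given $c$, obtain a configuration $c'$ over $(\Lambda',T')$ by replacing each type
by the coarser type that it implies. Types occur only positively in
$\Conf_c(\theta)$, so $\Conf_c(\theta)\vdash\Conf_{c'}(\theta)$.
\end{proof}

\begin{defn}
A \emph{tower} of height $K$ consists of partitions $T^a_k$ and $\Lambda_k$, for
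$a\in A$ and $k\leq K$, such that
\begin{enumerate}
\item $\Lambda_0$ is generated by a finite set of atoms, and $T^a_0=\Lambda_0$;
\item $\Lambda_k$ is generated by $\bigcup_{a\in A}T^a_k$ for $k\geq1$;
\item $T^a_{k+1}$ refines $\Lambda_k$ and is $a$-determined over it.
\end{enumerate}
The tower \emph{decides} $\varphi$ if $\Lambda_K$ does. Its \emph{depth} is the
greatest depth of a formula in its partitions. We denote the types of $x$ in
$T^a_k$ and $\Lambda_k$ by $t^a_k(x)$ and $\lambda_k(x)$.
\end{defn}

A tower can always be \emph{padded} by setting $T^a_{K+1}:=\Lambda_K$ for all $a$.

\begin{lem}\label{lemClosure}
The formulas of depth at most $n$ which are decided by some tower of depth at most
$n$ include $\top$ and the atoms, and are closed under $\neg$, $\wedge$ and each
$\Box_a$.
\end{lem}

\begin{proof}
Towers of height $0$ decide $\top$ and the atoms, and negation is trivial. For
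conjunction, pad two towers to the same height and take common refinements level
by level. The result is a tower by Lemma~\ref{lemCoarse}.

If $\Lambda_K$ decides $\varphi$, let $T^a_{K+1}$ be generated by
$\Lambda_K\cup\{\Box_a\varphi\}$ and let $T^b_{K+1}:=\Lambda_K$ for $b\neq a$. Let
$c=(\lambda,\Gamma,\Pi)$ be a configuration for $a$. By (\ref{eqI}),
$\Conf_c(\theta)\vdash\Box_a\varphi$ if all members of $\Gamma\cup\Pi$ imply
$\varphi$, and $\Conf_c(\theta)\vdash\D_a\neg\varphi$ otherwise.
\end{proof}

\section{Selection from the canonical model}\label{secSel}

For maximal consistent sets $x$ and $y$, write $x\prec_ay$ if $\varphi\in y$
whenever $\Box_a\varphi\in x$, and let $\preceq_a$ be the reflexive closure of
$\prec_a$. As usual \cite[Chapter~4]{BRV}, $\prec_a$ is transitive, it is serial
or reflexive when $\LL$ requires it, and $\D_a\varphi\in x$ iff $\varphi\in y$ for
some $y\succ_ax$. The following lemma is due to Fine~\cite{Fine85}.

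\begin{lem}\label{lemFine}
If $\varphi\in x$, then there is $y\succeq_ax$ such that $\varphi\in y$ and,
whenever $y\prec_az$ and $\varphi\in z$, also $z\prec_ay$.
\end{lem}

\begin{proof}
Apply Zorn's lemma to $\{y\succeq_ax\mid\varphi\in y\}$. If a non-empty chain has
no greatest element, consider $\varphi$ together with all $\psi$ such that
$\Box_a\psi$ belongs to some member of the chain. Each finite subset of this set
lies in a member of the chain, so it extends to a maximal consistent set, which is
an upper bound.
\end{proof}

\begin{lem}\label{lemSelect}
Every consistent formula which is decided by a tower has a finite model.
\end{lem}

\begin{proof}
Let the tower have height $K\geq1$, and let $x_0$ be a maximal consistent set
containing the formula. Write $t_a$ for $t^a_K$, let $\Cl_a(x)$ be the
$\prec_a$-cluster of $x$, and put $\rho_a(x):=\{t_a(y)\mid x\preceq_ay\}$. Call
$x$ \emph{$a$-maximal} if no strict $a$-successor of $x$ has type $t_a(x)$.
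Successors of strict successors are strict, so in this case
\begin{equation}\label{eqMax}
t_a(x)\notin\rho_a(y)\quad\text{for every strict $a$-successor $y$ of $x$.}
\end{equation}

For each of the finitely many pairs $(t_a(x),\rho_a(x))$ with $x$ $a$-maximal,
choose one such $x$ and call it a \emph{leader}. Let $S_a$ consist of the leaders
and, for each leader $x$, one point of $\Cl_a(x)$ for every $T^a_K$-type occurring
in $\Cl_a(x)$. Every $u\in S_a$ thus has a leader $x$ with $u=x$ or
$u\in\Cl_a(x)$.

Let $W$ be the \emph{disjoint} union of $\{x_0\}$ and the sets $S_a$. We use the
same name for an element of $W$ and for the maximal consistent set of which it is
a copy. In particular, $t^a_k(u)$ and $\lambda_k(u)$ denote the types belonging to
this set. An atom is true at $u$ iff it belongs to $u$. For $u\in W$ and $a\in A$,
define $N_a(u)\subseteq W$ and $X_a(u)\subseteq T^a_K$ as follows.
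\begin{itemize}
\item If $u\in S_a$, then $N_a(u):=\Cl_a(u)\cap S_a$, and $X_a(u)$ is the set of
types of strict $\prec_a$-successors of $u$.
\item If $u\notin S_a$, then $N_a(u):=\{u\}$ if $\LL={\sf S4}$ and
$N_a(u):=\varnothing$ otherwise, and $X_a(u)$ is the set of types of all
$\prec_a$-successors of $u$.
\end{itemize}
Finally, let $O_a(u):=\{v\in S_a\mid\rho_a(v)\subseteq X_a(u)\}$ and
$R_a(u):=N_a(u)\cup O_a(u)$. Then:
\begin{enumerate}
\item[(i)] If $v\in N_a(u)$, then $N_a(v)=N_a(u)$ and $O_a(v)=O_a(u)$.
\item[(ii)] If $v\in O_a(u)$, then $R_a(v)\subseteq O_a(u)$.
\item[(iii)] $\{t_a(v)\mid v\in O_a(u)\}=X_a(u)$.
\item[(iv)] If $u\in S_a$ and $v\in O_a(u)$, then $\rho_a(v)\subsetneq\rho_a(u)$.
\end{enumerate}
Item (i) is immediate, and (ii) holds because $\rho_a(v')\subseteq\rho_a(v)$ for
all $v'\in R_a(v)$. For (iii), each $\pi\in X_a(u)$ is the type of some $y$ with
$\rho_a(y)\subseteq X_a(u)$. By Lemma~\ref{lemFine} we may take $y$ to be
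$a$-maximal, and then replace it by a leader. For (iv), the type of the leader of
$u$ lies in $\rho_a(u)\setminus X_a(u)$. By (i) and (ii), $R_a$ is transitive. It
is reflexive if $\LL={\sf S4}$ and, by (iii), serial if $\LL={\sf KD4}$. So we
have defined a finite model.

We show by induction on $k$ that each $u\in W$ satisfies $t^a_k(u)$ for all $a$,
and hence $\lambda_k(u)$. For $k=K$ and $u=x_0$, this proves the lemma. The case
$k=0$ is clear. For the step to $k+1$, fix $a$, and treat first the points of
$S_a$, in increasing order of $|\rho_a(u)|$, and then the remaining points. By
(iv), we may assume the claim for all points of $O_a(u)$. Let
\[
c:=\big(\lambda_k(u),\ \{\lambda_k(v)\mid v\in N_a(u)\},\
\{t^a_{k+1}(v)\mid v\in O_a(u)\}\big)=:(\lambda,\Gamma,\Pi).
\]
If we interpret a fresh atom $q$ as $N_a(u)$, then $u$ satisfies $\Conf_c(q)$ by
(i) and (ii). By soundness and Lemma~\ref{lemCoin}, $u$ satisfies $t_c$. To see
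that $t_c=t^a_{k+1}(u)$, it suffices to find $\theta$ such that $\Conf_c(\theta)$
belongs to the maximal consistent set $u$.

Suppose that $u\in S_a$ has leader $x$, and take $\theta:=t_a(x)\vee\D_at_a(x)$.
By (\ref{eqMax}), a $\prec_a$-successor of $u$ contains $\theta$ iff it is in
$\Cl_a(u)$. The $\Lambda_k$-types in this cluster are those of $\Gamma$, by the
choice of $S_a$. The $T^a_{k+1}$-types of the strict successors are those of
$\Pi$, by (iii). As all points of a cluster have the same successors,
$\Conf_c(\theta)\in u$.

Suppose that $u\notin S_a$. Then (iii) gives $\nabla_a\Pi\in u$. If
$\LL\neq{\sf S4}$, then $\Gamma=\varnothing$ and we take $\theta:=\bot$. If
$\LL={\sf S4}$, then $\Gamma=\{\lambda\}$ and we take
$\theta:=\lambda\wedge\nabla_a\Pi$, which provably implies $C_c(\theta)$ by
reflexivity and transitivity. In either case $\Conf_c(\theta)\in u$.
\end{proof}

\section{Completeness}\label{secComp}

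We return to $\RML$. It remains to construct towers for quantified formulas, and
this is where the two special rules are used.

\begin{lem}\label{lemQuant}
Suppose that every consistent formula of depth at most $n$ has a finite model. If
$\varphi$ is decided by a tower of depth at most $n$, then $\exists_B\varphi$ is
decided by a tower of depth at most $n+1$.
\end{lem}

\begin{proof}
After padding, we may assume that the given tower has height $K\geq1$ and that
each $T^a_K$ decides $\varphi$. For $k\geq1$, let
\[
E^a_k:=\{t\wedge\nabla_a\Pi\mid t\in T^a_k,\ \Pi\subseteq T^a_k\}.
\]
These formulas are provably exhaustive. A point $x$ of a model satisfies exactly
one of them, namely $e^a_k(x):=t^a_k(x)\wedge\nabla_a\Pi^a_k(x)$, where
$\Pi^a_k(x):=\{t^a_k(y)\mid xR_ay\}$. For $k=0$, put
$E^a_0:=\{\alpha^B\mid\alpha\in\Lambda_0\}$ and $e^a_0(x):=\lambda_0(x)^B$. The
notations $t^a_k$ and $\lambda_k$ will always refer to the given tower.

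Define new partitions by $\widehat T^a_0=\widehat\Lambda_0:=\Lambda_0$, letting
$\widehat T^a_{k+1}$ be generated by
\[
\widehat\Lambda_k\cup T^a_{k+1}\cup\{\exists_B\varepsilon\mid\varepsilon\in E^a_{k+1}\}
\]
and $\widehat\Lambda_{k+1}$ by $\bigcup_a\widehat T^a_{k+1}$. They have depth at
most $n+1$. The partition $\widehat\Lambda_k$ refines $\Lambda_k$ and decides
$\exists_B\varepsilon$ for all $b\in A$ and $\varepsilon\in E^b_k$; for $k=0$, this
is Lemma~\ref{lemBasic}(\ref{itPres}). Since $\varphi$ is equivalent to a
disjunction of members of $E^a_K$, it follows that $\widehat\Lambda_K$ decides
$\exists_B\varphi$. So we need only show that $\widehat T^a_{k+1}$ is
$a$-determined over $\widehat\Lambda_k$.

Fix $a$, $k<K$ and a configuration $c=(\lambda,\Gamma,\Pi)$ over
$(\widehat\Lambda_k,\widehat T^a_{k+1})$. We abbreviate $t^a_{k+1}$ and
$e^a_{k+1}$ by $t$ and $e$. Clearly $c$ settles the members of
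$\widehat\Lambda_k$, and it settles those of $T^a_{k+1}$ by
Lemma~\ref{lemCoarse}. Let $\varepsilon\in E^a_{k+1}$, and suppose that
\[
\Conf_c(\theta_0)\wedge\exists_B\varepsilon\quad\text{is consistent for some }\theta_0 .
\]
We must prove that $\Conf_c(\theta)\vdash\exists_B\varepsilon$ for every $\theta$.

We first find a finite model of $\varepsilon$ in which each point remembers the
type that it refines.

\begin{claim}\label{clModel}
There are a finite model $M$, a point $z$ with $e(z)=\varepsilon$, a set
$Q\subseteq R_a(z)$ and a map $\tau\colon\{z\}\cup R_a(z)\to\widehat T^a_{k+1}$
with the following properties. Here $\ell(x)$ is the member of $\widehat\Lambda_k$
implied by $\tau(x)$, and $y\in R_a(z)$ is called \emph{outer} if $\tau$ maps
$\{y\}\cup R_a(y)$ into $\Pi$.
\begin{enumerate}
\item[(a)] $\ell(z)=\lambda$, and $\ell(y)\in\Gamma$ for all $y\in Q$.
\item[(b)] $\tau(x)\vdash\exists_Be(x)$ and $\ell(x)\vdash\exists_Be^b_k(x)$ for
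all $b\in A$ and all $x\in\{z\}\cup R_a(z)$.
\item[(c)] Every $y\in R_a(z)$ is outer or belongs to $Q$.
\item[(d)] If $a\notin B$, then every $x\in\{z\}\cup Q$ has, for each
$\gamma\in\Gamma$, an $a$-successor $y\in Q$ with $\ell(y)=\gamma$, and for each
$\pi\in\Pi$, an outer $a$-successor $y$ with $\tau(y)=\pi$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{clModel}]
Take fresh atoms $q$ and $r_\sigma$ for $\sigma\in\widehat T^a_{k+1}$, none of
them in $B$, and let
\[
\Def:=\boxdot_a(q\leftrightarrow\theta_0)\wedge
\bigwedge_\sigma\boxdot_a(r_\sigma\leftrightarrow\sigma).
\]
By Lemma~\ref{lemBasic}(\ref{itName}), the formula
$\Conf_c(\theta_0)\wedge\exists_B\varepsilon\wedge\Def$ is consistent.

For $\xi\in\widehat\Lambda_k\cup\widehat T^a_{k+1}$, put
$\xi^\circ:=\bigvee\{r_\sigma\mid\sigma\vdash\xi\}$. Obtain $I^\circ$ from
$I_c(\theta_0)$ by replacing $\theta_0$ by $q$ and each type $\xi$ by $\xi^\circ$.
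If $a\notin B$, let $J:=I^\circ$. If $a\in B$, let $J$ be just its conjunct
\[
\Box_a\Big(\bigvee_{\gamma\in\Gamma}(q\wedge\gamma^\circ)\vee
\boxdot_a\bigvee_{\pi\in\Pi}r_\pi\Big).
\]
Then $\Conf_c(\theta_0)\wedge\Def\vdash\lambda^\circ\wedge J$, and
$\lambda^\circ\wedge J\vdash\forall_B(\lambda^\circ\wedge J)$ by
Lemma~\ref{lemBasic}(\ref{itPres}).

Let $H$ be the conjunction of the statement that exactly one $r_\sigma$ is true
with all implications $r_\sigma\to\neg\eta$, where
$\eta\in E^a_{k+1}\cup\bigcup_bE^b_k$ and $\sigma\vdash\neg\exists_B\eta$.
Distinguishing cases on the values of the $r_\sigma$ and using $\sf At$, we see
that $\bigwedge_\sigma(r_\sigma\leftrightarrow\sigma)\vdash\forall_BH$. By
$\sf Back$, it follows that $\Def\vdash\forall_B\boxdot_aH$.

Hence $\exists_B\Xi$ is consistent, where
$\Xi:=\varepsilon\wedge\lambda^\circ\wedge J\wedge\boxdot_aH$. By necessitation,
$\Xi$ is consistent. It has depth at most $n$, so it is true at a point $z$ of a
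finite model $M$. Let $\tau(x)$ be the unique $\sigma$ such that $r_\sigma$ is
true at $x$, and let $Q$ consist of those $y\in R_a(z)$ which satisfy $q$ and have
$\ell(y)\in\Gamma$. Items (a), (c) and (d) can be read off from
$\lambda^\circ\wedge J$. For (b), $x$ satisfies $H$ and $e(x)$, so $\tau(x)$ does
not refute $\exists_Be(x)$, and therefore implies it. Likewise
$\tau(x)\vdash\exists_Be^b_k(x)$. As $\widehat\Lambda_k$ decides this formula, it
is already implied by $\ell(x)$.
\end{proof}

Now let $\theta$ be arbitrary, write $I$ for $I_c(\theta)$, and put
$\vartheta_y:=\theta\wedge\ell(y)\wedge I$ for $y\in Q$. Since
$e(z)=\varepsilon$, the second item of the next claim completes the proof.

\begin{claim}\label{clDerive}
\begin{enumerate}
\item[(1)] $\vartheta_x\vdash\exists_Be(x)$ for every $x\in Q$.
\item[(2)] $\lambda\wedge I\vdash\exists_Be(z)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{clDerive}]
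We prove (1) by induction on $|\{x\}\cup R_a(x)|$, and afterwards (2), in which
case we set $x:=z$. Each step is a single application of $\sf Diag$, to a diagram
whose nodes are points of $M$.

\medskip\noindent\emph{The diagram.}
Call $N_b(u)$ \emph{trivial} if it equals $\{u\}$ when $\LL={\sf S4}$, and
$\varnothing$ otherwise. There are two cases.
\begin{description}
\item[Case 1:] We are proving (1) and $xR_ax$. Let $U$ consist of the points of
$Q$ in the $a$-cluster of $x$, and let $N_a(u):=U$ and $\theta_u:=\vartheta_u$ for
$u\in U$. Let $Y$ consist of the $a$-successors of $x$ that are outer or strict.
\item[Case 2:] We are proving (1) for an irreflexive $x$, or we are proving (2).
Let $U:=\{x\}$ with $N_a(x)$ trivial, and let $Y:=R_a(x)$. Let $\theta_x$ be
$\vartheta_x$ for (1), and $\lambda\wedge I$ for (2).
\end{description}
In both cases $Y$ is closed under $R_a$, and for $u\in U$ we have
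$\theta_u\vdash\ell(u)\wedge I$ and, by (c), $R_a(u)=N_a(u)\cup Y$. Moreover, by
the induction hypothesis, or by (1) when proving (2),
\begin{quote}
$(\dagger)$ for every $y\in Q\cap R_a(x)$, either we are in Case 1 and $y\in U$,
or else $y\in Y$ and $\vartheta_y\vdash\exists_Be(y)$.
\end{quote}
Let $X:=\{t(y)\mid y\in Y\}$. For $u\in U$, put $\alpha_u:=\lambda_0(u)$,
$\Psi_a(u):=X$ and $\chi_a(u):=\bigvee X$. For $b\neq a$, let $N_b(u)$ be trivial.
If $k\geq1$, put $\Psi_b(u):=\Pi^b_k(u)$ and $\chi_b(u):=\bigvee\Pi^b_k(u)$. If
$k=0$, put $\chi_b(u):=\top$, and let $\Psi_b(u)$ be $\{\top\}$ if
$\LL={\sf KD4}$ and empty otherwise. This is a diagram. Choose fresh markers
$q_u$, and observe that
\begin{quote}
$(\ddagger)$ if each $q_u$ is interpreted as $\{u\}$, then $\Delta$ is true
throughout $M$.
\end{quote}

\medskip\noindent\emph{The premises $\theta_u\to\delta_u^B$.}
By (b), we have $\theta_u\vdash\exists_Be^b_k(u)$ for every $b$. Since $e^b_k(u)$
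implies $\alpha_u^B$, Lemma~\ref{lemBasic}(\ref{itPres}) yields
$\theta_u\vdash\alpha^B_u$.

For $b\neq a$, we have
$\theta_u\vdash\cov^B_b(\varnothing,\Psi_b(u),\chi_b(u))$. If $k\geq1$, this
follows from Lemma~\ref{lemBasic}(\ref{itCov}). If $k=0$, the formula is a theorem
by $\sf T$ and, for $\sf KD4$, seriality. When $\LL={\sf S4}$, we also need
$\theta_u\vdash\D_b\theta_u$, which holds by reflexivity.

It remains to consider the agent $a$. For $v\in N_a(u)$, we have
$\theta_u\vdash\D_a\theta_v$, by (\ref{eqI}) in Case 1 and by reflexivity in
Case 2. Next let $y\in Y$. Since $Y$ is closed under $R_a$,
\begin{equation}\label{eqExit}
e(y)\vdash t(y)\wedge\boxdot_a\bigvee X .
\end{equation}
If $y$ is outer, then $I\vdash\D_a\tau(y)$ by (\ref{eqI}), and
$\tau(y)\vdash\exists_Be(y)$ by (b). If not, then $y\in Q$ and, in Case 1,
$y\notin U$. So $I\vdash\D_a\vartheta_y$ by (\ref{eqI}), and
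$\vartheta_y\vdash\exists_Be(y)$ by $(\dagger)$. Either way, (\ref{eqExit}) gives
$I\vdash\D_a\exists_B(t(y)\wedge\boxdot_a\bigvee X)$.

Finally, if $a\notin B$, we must derive the last conjunct of $\cov^B_a$. Consider
the disjuncts under the box in (\ref{eqI}). By (d), each
$\theta\wedge\gamma\wedge I$ is $\vartheta_y$ for some $y\in Q\cap R_a(x)$. By
$(\dagger)$ and (\ref{eqExit}), this formula either is $\theta_y$ with
$y\in N_a(u)$, or implies $\exists_B\boxdot_a\bigvee X$. Again by (d), each
$\pi\in\Pi$ is $\tau(y)$ for some outer $y\in Y$, so it implies
$\exists_B\boxdot_a\bigvee X$ by (b) and (\ref{eqExit}). Hence
$\theta_u\vdash\delta_u^B$.

\medskip\noindent\emph{The last premise.}
Write $u\Vdash\xi$ if $q_u\wedge\boxplus^m\Delta\vdash\xi$ for some $m$. We show
by induction on $j$ that, for all $u\in U$,
\[
u\Vdash t^b_j(u)\quad\text{whenever $j\leq k$, or $b=a$ and $j=k+1$.}
\]
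For $j=0$, this holds because $\delta_u$ implies $\alpha_u$. Suppose that the
statement is due for $j+1$ and $b$. Then $j\leq k$, so $v\Vdash\lambda_j(v)$ for
all $v\in U$ by the induction hypothesis. Increasing $m$ by one, we obtain
\[
u\Vdash\delta_u\wedge\lambda_j(u)\wedge
\bigwedge_{v\in U}\Box_b\big(q_v\to\delta_v\wedge\lambda_j(v)\big).
\]
The set $\Psi_b(u)$ consists of types from a partition refining $T^b_{j+1}$, and
$\chi_b(u)$ is its disjunction. Let $\Pi'$ be the set of members of $T^b_{j+1}$
implied by these types, and let
$c':=(\lambda_j(u),\{\lambda_j(v)\mid v\in N_b(u)\},\Pi')$. All nodes of $N_b(u)$
carry the same data for $b$ as $u$ does. Hence, using transitivity, the displayed
formula implies $\Conf_{c'}(\bigvee_{v\in N_b(u)}q_v)$ for the agent $b$. As
$T^b_{j+1}$ is $b$-determined over $\Lambda_j$, we get $u\Vdash t_{c'}$. By
$(\ddagger)$ and soundness, $t_{c'}$ is true at $u$ in $M$, so it is
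$t^b_{j+1}(u)$. This finishes the induction.

In particular, $v\Vdash t(v)$ for all $v\in U$. Together with $\delta_x$, this
gives
\[
x\Vdash t(x)\wedge\nabla_a\big(\{t(v)\mid v\in N_a(x)\}\cup X\big).
\]
Since $R_a(x)=N_a(x)\cup Y$, this formula is $e(x)$. Now $\sf Diag$ yields
$\theta_x\vdash\exists_Be(x)$, as claimed.
\end{proof}
\end{proof}

\begin{thm}\label{thmMain}
Let $\LL\in\{{\sf K4},{\sf KD4},{\sf S4}\}$. For any finite set of agents and any
set $\mathcal B$ of indices, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is derivable in $\RML$;
\item $\varphi$ is valid;
\item $\varphi$ is true at every point of every finite model.
\end{enumerate}
\end{thm}

\begin{proof}
In view of Proposition~\ref{propSound}, it suffices to show that consistent
formulas have finite models. We prove by induction on $n$ that every formula of
depth at most $n$ is decided by a tower of depth at most $n$. By
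Lemma~\ref{lemSelect}, such a formula then has a finite model if it is consistent.

A formula of depth at most $n$ is built by Booleans and boxes from $\top$, atoms
and formulas $\forall_B\psi$ with $\psi$ of depth less than $n$. The latter are
decided by towers of depth at most $n$, by the induction hypothesis and
Lemma~\ref{lemQuant} applied to $\neg\psi$. Lemma~\ref{lemClosure} completes the
proof.
\end{proof}

\section{Simulation formulas}\label{secSim}

We now consider the refinement logic of one agent. Thus $A=\{a\}$ and
$\mathcal B=\{A\}$, and we drop all subscripts. Here the two special rules can be
avoided.

Let $P$ be a finite set of atoms, and let $U$ be a finite model of which we only
consider the valuation on $P$. For $v\in U$, let $\alpha_v$ be the conjunction of
the $P$-literals true at $v$. As $U$ is finite, there is a quantifier-free formula
$\beta_v$ over $P$ which is true in $U$ exactly at the points $P$-bisimilar to
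$v$. The familiar characteristic formula
\[
\kappa_{U,u}:=\beta_u\wedge\boxdot\bigwedge_{v\in U}
\big(\beta_v\to\alpha_v\wedge\nabla\{\beta_{v'}\mid vRv'\}\big)
\]
is then true at a point of any model iff that point is $P$-bisimilar to $u$. We
call $\Sim(U,u):=\exists\kappa_{U,u}$ a \emph{simulation formula}.

A \emph{simulation} of $U$ in $M$ is a relation $S$ such that, whenever $vSy$, the
point $y$ satisfies $\alpha_v$, and every successor of $v$ is related to a
successor of $y$. We write $(U,u)\rightharpoonup(M,w)$ if some simulation links
$u$ to $w$.

\begin{lem}\label{lemSim}
$M,w\models\Sim(U,u)$ iff $(U,u)\rightharpoonup(M,w)$.
\end{lem}

\begin{proof}
From left to right, compose a $P$-bisimulation with the converse of a refinement.
Conversely, regard a simulation $S$ as a model, with the componentwise relation
and the valuation of $M$. It is a refinement of $M$, and its projection to $U$ is
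a $P$-bisimulation.
\end{proof}

\begin{defn}
The calculus $\SRML$ is obtained from $\RML$ by removing $\sf Name$ and
$\sf Diag$, and adding the axioms $\forall\varphi\to\forall\forall\varphi$ and
\[
{\sf Ind}\qquad \theta_u\wedge\boxdot\bigwedge_{v\in U}\Big(\theta_v\to\alpha_v\wedge
\bigwedge_{vRv'}\D\theta_{v'}\Big)\to\Sim(U,u)
\]
for all $P$, $U$ and $u$ as above and all formulas $(\theta_v)_{v\in U}$.
\end{defn}

The scheme $\sf Ind$ is an analogue of the induction axiom for the tangled closure
operator (see \cite{GH18}). It is valid by Lemma~\ref{lemSim}, since its
antecedent defines a simulation, and the other new axiom is valid because
refinements compose. From now on, $\vdash$ refers to $\SRML$. Items (\ref{itCov})
and (\ref{itPres}) of Lemma~\ref{lemBasic} remain available, as do
Sections~\ref{secTowers} and~\ref{secSel}.

Call a formula \emph{simple} if it is built from $\top$, atoms and simulation
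formulas by Booleans and $\Box$.

\begin{lem}\label{lemSimple}
Every consistent simple formula has a finite model.
\end{lem}

\begin{proof}
By Lemmas~\ref{lemClosure} and~\ref{lemSelect}, it suffices to decide each
simulation formula by a tower. Fix $U$, and write $s_v$ for $\Sim(U,v)$. The
formulas $\kappa_{U,v}\to\alpha_v$ and, for $vRv'$,
$\kappa_{U,v}\to\D\kappa_{U,v'}$ are valid and quantifier-free, hence theorems of
$\LL$. By Lemma~\ref{lemBasic},
\begin{equation}\label{eqFix}
s_v\vdash\alpha_v\wedge\bigwedge_{vRv'}\D s_{v'} .
\end{equation}
Let $\Lambda_0$ be generated by $P$, and $T_1$ by $P\cup\{s_v\mid v\in U\}$. We
check that each configuration $c=(\lambda,\Gamma,\Pi)$ settles each $s_u$.

If $\lambda\neq\alpha_u$, then $\Conf_c(\theta)\vdash\neg s_u$ by (\ref{eqFix}).
The same holds if $u$ has a successor $v$ such that $\alpha_v\notin\Gamma$ and no
member of $\Pi$ implies $s_v$, for then $\Conf_c(\theta)\vdash\Box\neg s_v$ by
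(\ref{eqI}).

Otherwise, put $\theta_v:=s_v\vee(\alpha_v\wedge I_c(\theta))$ for
$v\in\{u\}\cup R(u)$, and $\theta_v:=s_v$ for all other $v$. By (\ref{eqI}),
$I_c(\theta)\vdash\D\theta_{v'}$ for every $v'\in R(u)$. Together with
(\ref{eqFix}) and the transitivity of $U$, this shows that
$\theta_v\vdash\alpha_v\wedge\bigwedge_{vRv'}\D\theta_{v'}$ for all $v$. By
$\sf Ind$ we get $\theta_u\vdash s_u$, and hence $\Conf_c(\theta)\vdash s_u$.
\end{proof}

To pass from simple to arbitrary formulas, we use Kruskal's
theorem~\cite{Kruskal} in the following form. In any infinite sequence of finite
rooted trees with labels from a finite set, some tree can be mapped into a later
one by an injection preserving labels and the ancestor relation.

\begin{lem}\label{lemWQO}
For fixed $P$, the finite pointed models are well-quasi-ordered by
$\rightharpoonup$.
\end{lem}

\begin{proof}
Simulations compose, so $\rightharpoonup$ is a quasi-order. By unravelling, each
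finite pointed model is bisimilar to a finite tree whose nodes are clusters or
irreflexive points. Label each node by the set of $P$-valuations occurring in it
and by whether it is reflexive. At the root, and only there, record in addition
the valuation of the distinguished point. A label-preserving embedding $f$ of such
trees sends root to root. Relating each point of a node $C$ to the points of
$f(C)$ with the same valuation gives a simulation which links the distinguished
points. Now apply Kruskal's theorem.
\end{proof}

\begin{thm}\label{thmOne}
For $\LL\in\{{\sf K4},{\sf KD4},{\sf S4}\}$, the calculus $\SRML$ is sound and
complete for the refinement modal logic of one agent. Moreover, every formula
$\exists\varphi$ is provably equivalent to a finite disjunction of simulation
formulas.
\end{thm}

\begin{proof}
Suppose first that $\varphi$ is simple, and let $P$ be its set of atoms. By
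Lemma~\ref{lemWQO}, there are finitely many finite pointed models $(U_i,u_i)$ of
$\varphi$ such that every finite pointed model of $\varphi$ simulates one of them.
Let $\psi:=\bigvee_i\Sim(U_i,u_i)$.

By Lemma~\ref{lemSim}, the simple formula $\varphi\to\psi$ holds in all finite
models, so it is derivable by Lemma~\ref{lemSimple}. Hence
$\exists\varphi\vdash\exists\psi$. Also $\exists\psi\vdash\psi$, because
$\exists\exists\kappa\vdash\exists\kappa$ for all $\kappa$. Conversely, each
$\kappa_{U_i,u_i}\to\varphi$ is simple, and it is valid by Lemma~\ref{lemCoin}, so
it is derivable. Thus $\psi\vdash\exists\varphi$.

Working outwards from the innermost quantifiers, we conclude that every formula is
provably equivalent to a simple one. This yields the second statement for
arbitrary $\varphi$, and completeness follows from Lemma~\ref{lemSimple}.
\end{proof}

So, with one agent, refinement quantifiers add to transitive modal logic exactly
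the ability to say that a given finite model is simulated. In particular,
$\exists\varphi\to\varphi$ is valid iff $\varphi$ is equivalent to a finite
disjunction of simulation formulas.

\section{Concluding remarks}\label{secConc}

Theorem~\ref{thmMain} answers the question in \cite{TBA} of axiomatising
refinement modal logic over $\sf K4$, and extends the answer to $\sf KD4$ and
$\sf S4$, to group quantifiers and to bisimulation quantifiers. Our calculi are
finitary, but we have not shown that their form is the best possible. Fresh atoms
were eliminated only for the refinement logic of one agent. When the `forth'
clause is retained for some agent, every part of the original model must be
accounted for in the refinement, and names were our means of keeping track of
these parts.

\begin{question}
Is there a natural axiomatisation of the multi-agent logics whose only rules are
modus ponens and necessitation?
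\end{question}

Both $\sf Diag$ and $\sf Ind$ have instances for clusters of every finite size.

\begin{question}
Can $\sf Ind$ be replaced by finitely many schemes?
\end{question}

Finally, van Ditmarsch et al.~\cite{DFGK25} axiomatise, over arbitrary models, the
dual quantifier which ranges over the models that simulate the current one. Our
naming argument does not apply to it directly, since such models may contain
points with no counterpart in the original.

\begin{question}
What is the logic of the simulation quantifier over transitive models?
\end{question}

\end{document}
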